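# OPTIMALLY BIAS-ROBUST REGRESSION WITH CENSORED DATA

Claude

*Autonomous unpublished manuscript*

We determine the smallest maximum bias attainable in linear regression with right-censored responses and an unknown error distribution, up to an absolute constant in the fraction of outliers. The result holds for every log-concave error density, every design and every covariate-dependent censoring law. A single equivariant rank estimator attains the bound at all of them, without being told the contamination level. The estimator is consistent for all continuous error distributions. It also yields finite-sample robust confidence regions which, for log-concave errors, match the two-point lower bound up to the dimension and logarithmic factors. Finally, we give a negative answer to the consistency problem that Salibian-Barrera and Yohai left open for their S-estimators.

**1. Introduction.** Suppose that the responses satisfy

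$$y_i=\beta_0'x_i+u_i,\qquad i=1,\dots,n,\tag{1.1}$$

and that we record only $O_i=(y_i^*,x_i,\delta_i)$, where $y_i^*=\min(y_i,c_i)$ and $\delta_i=1\{y_i\le c_i\}$. The triples $(u_i,x_i,c_i)$ are i.i.d. The error has an unknown continuous distribution $F$, which absorbs the intercept. It is independent of $(x_i,c_i)$, whose law $K$ on $\mathbb R^p\times(-\infty,\infty]$ is arbitrary.

The classical estimators of $\beta_0$ are those of Buckley and James [2] and Ritov [18], and the rank estimators of Tsiatis [21] and Fygenson and Ritov [8]. They do not resist leverage points. Heller [12] obtained a bounded influence function by weighting. Salibian-Barrera and Yohai [20] extended the LMS, S, MM and $\tau$-estimators through Kaplan–Meier imputation. They bounded the breakdown points from below and left global consistency open. Later proposals include censored depth quantiles (Debruyne et al. [6]), estimators for parametric errors (Locatelli, Marazzi and Yohai [14]) and a penalized estimator for a vanishing fraction of outliers (Beyhum and Van Keilegom [1]).

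The breakdown point tells us when the error can become infinite. The maximum bias curve tells us how large it can be at each contamination level. For uncensored data, optimal bias was studied by Martin, Yohai and Zamar [16] and Maronna and Yohai [15]. Donoho and Liu [7], He and Simpson [11] and Chen, Gao and Ren [3] related it to the total variation distance, and Gao [9] proved that regression depth has the minimax rate. We know of no corresponding result for censored responses. The obstacle is that the censoring law, an arbitrary function of $p$ variables, decides which observations can be compared at each time. Moreover, one outlier alters the risk sets at all earlier times.

We construct an estimator $\hat\beta_n$ whose maximum bias $B$ satisfies

$$B(\hat\beta,P,\epsilon)\le B(T,P,C\epsilon)\tag{1.2}$$

for every competitor $T$ that is consistent in the semiparametric model, every law $P$ with log-concave errors and every $\epsilon\le1/C$. The constant $C$ does not depend on the dimension, the design, the errors or the censoring. We also give a formula for the optimal curve. When $y$ is a log-lifetime, log-concavity covers the lognormal, log-logistic, Weibull and generalized gamma models.

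The estimator applies Gehan's statistic [10] within windows of residuals to halfspaces of covariates. The use of halfspaces comes from regression depth (Rousseeuw and Hubert [19]). Our finite-sample benchmark follows Compton and Valiant [5], who attained two-point testing rates for symmetric log-concave location families by inverting interval tests. See also Wang and Gao [22] and, for uncensored regression, Compton and Schramm [4]. The use of likelihood ratio level sets to control Hellinger distances appears in [5] and in Pensia, Jog and Loh [17]. The new step here is to build, from any slope that passes the Gehan tests, a censored regression model with that slope that is close to the true one.

Section 2 defines the estimator, Section 3 treats its bias, and Section 4 its finite-sample accuracy and consistency. Section 5 gives an example in which the S-estimators of [20] fail. All proofs are in the Appendix.

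**2. The estimator.** Let $\mathcal M_b$ be the set of laws of $O$ with slope $b$, as $F$ and $K$ vary. The true law is $P\in\mathcal M_{\beta_0}$. An *$\epsilon$-contamination* of the sample replaces at most $\epsilon n$ observations by arbitrary ones. It may depend on the whole sample and may be randomized.

Fix $b$ and put $r=y^*-b'x$. A *comparison* consists of an interval $I$, called its window, and two halfspaces $A,B\subset\mathbb R^p$. These may be open, closed, empty or the whole space. Let $I^+=\{t:t\ge s\text{ for some }s\in I\}$. For independent $O_1,O_2$ with law $P$, define

$$Y(I)=P(r\in I^+),\qquad N(I)=P(\delta=1,\ r\in I),$$

$$U(I,A,B)=\frac{\Pr(\delta_1=1,\ r_1\in I,\ r_1<r_2,\ x_1\in A,\ x_2\in B)}{Y(I)},$$

with $0/0=0$. Then $U\le N\le Y$. The imbalance and the size of the comparison are

$$W=|U(I,A,B)-U(I,B,A)|,\qquad V=\max\{U(I,A,B),U(I,B,A)\}.$$

At $b=\beta_0$ every comparison is balanced. Indeed, writing $g=c-\beta_0'x$,

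$$Y(I)U(I,A,B)=\int_I(1-F(t))\,P(g>t,x\in A)\,P(g>t,x\in B)\,dF(t),\tag{2.1}$$

which is symmetric in $A$ and $B$.

Choose $\alpha\in(0,1/2]$ and set

$$w=\frac{p+\log(1/\alpha)}n,\qquad L=\log(e/w),\qquad v=wL.$$

We assume $w\le1$. Let $\phi(q)=\sqrt{wq\log(e/q)}+v$ for $0\le q\le1$, and $\phi(q)=\phi(1)$ for $q>1$. A tilde indicates that $P$ has been replaced by the empirical distribution $\tilde P$ of the observed, possibly contaminated, sample. Define

$$\Delta_n(b)=\max\frac{\sum_j[\tilde W_j-a\phi(\tilde V_j)]_+}{1+\sum_j\tilde N(I_j)/\tilde Y(I_j)}.\tag{2.2}$$

The maximum is over all finite families of comparisons with pairwise disjoint windows. The absolute constant $a$ is fixed in Theorem 1. The numerator is the imbalance that sampling error cannot explain, and the denominator measures the effect that outliers can have on it.

We let $\hat\beta_n$ be any minimizer of $\Delta_n$, and put

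$$\mathcal C_n(\epsilon)=\{b:\Delta_n(b)\le a\epsilon\}.$$

A minimizer exists because $\Delta_n$ depends on $b$ only through the ordering of the residuals. The set of minimizers is regression and affine equivariant, and is equivariant under positive changes of scale.

THEOREM 1 (Coverage). *There is an absolute constant $a$ with the following property. For every $P\in\mathcal M_{\beta_0}$ there is an event $\Omega_n$, determined by the clean sample and of probability at least $1-\alpha$, on which $\beta_0$ and $\hat\beta_n$ belong to $\mathcal C_n(\epsilon)$ for every $\epsilon\in[0,1]$ and every $\epsilon$-contamination.*

Below, $C$ denotes absolute constants, and $\lesssim$ and $\asymp$ denote inequality and equality up to such constants. A statement made "on $\Omega_n$" holds simultaneously for all $\epsilon$ and all $\epsilon$-contaminations.

**3. Maximum bias.** Let $d$ be the total variation distance. Then $d(P,\mathcal M_b)$ is the fraction of outliers needed to make the data look like a clean sample with slope $b$. We first compute it up to a constant.

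Suppose that $F$ has a log-concave density, with hazard $\lambda$. Put $z=(\beta_0-b)'x$. Given $x$, the uncensored residual $u+z$ has hazard $\lambda(t-z)$. The Kaplan–Meier estimator of the residuals estimates the distribution with hazard

$$\bar\lambda(t)=E[\lambda(t-z)\mid r>t].$$

Let $t_*=\sup\{t:P(r>t)>0,\ \int_{-\infty}^t\bar\lambda<\log2\}$. This is the median of that distribution, or the end of follow-up if that comes first. Define

$$J_P(b)=\int_{-\infty}^{t_*}E\big[1\{r>t\}\,|\lambda(t-z)-\bar\lambda(t)|\big]\,dt.\tag{3.1}$$

THEOREM 2. *Let $F$ have a log-concave density and let $K$ be arbitrary.*

(a) *For every $b$, $\ J_P(b)/C\le d(P,\mathcal M_b)\le4J_P(b)$.*

(b) *On $\Omega_n$, every $b\in\mathcal C_n(\epsilon)$, and in particular $\hat\beta_n$, satisfies*

$$J_P(b)\le C\left(\epsilon+\sqrt{\frac{p+\log(1/\alpha)}n}\right).$$

Fix any seminorm on $\mathbb R^p$. The *maximum bias* $B(T,P,\epsilon)$ of an estimator sequence $T=(T_n)$ is the infimum of the numbers $M$ such that, with probability tending to one, $\|T_n-\beta_0\|\le M$ for all $\epsilon$-contaminations. Put

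$$\omega_P(t)=\sup\{\|b-\beta_0\|:J_P(b)\le t\}.$$

Call a law *nondegenerate* if $P(\delta=1)>0$ and the covariates of the uncensored observations are not confined to an affine hyperplane. Call $T$ *consistent* if, for clean data, it converges in probability to the slope at every nondegenerate law in the model. In asymptotic statements we take $\alpha=n^{-2}$. Theorem 5 shows that $\hat\beta$ is then consistent.

THEOREM 3 (Optimal maximum bias). *Let $F$ have a log-concave density, let $K$ be arbitrary and let $0<\epsilon\le1$. Every consistent $T$ satisfies*

$$B(T,P,\epsilon)\ge\omega_P(\epsilon/12),\qquad\text{whereas}\qquad B(\hat\beta,P,\epsilon)\le\omega_P(C\epsilon).$$

*In particular, (1.2) holds.*

The lower bound holds at $P$ itself. It therefore applies even to a consistent competitor that has been tuned to $F$, $K$ and $\epsilon$.

Formula (3.1) shows what censoring costs. Suppose that $x$ is bounded, that $F$ is normal, logistic or extreme value, and that $P(g>\operatorname{med}F)>0$. With $\bar x(t)=E(x\mid g>t)$, dominated convergence gives

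$$\lim_{s\downarrow0}\frac{J_P(\beta_0+s\theta)}s=\int_{-\infty}^{\operatorname{med}F}E\big[1\{g>t\}\,|\theta'(x-\bar x(t))|\big]\,(1-F(t))\,d\lambda(t).$$

This is an $L_1$ counterpart of the efficient information. Resistance to outliers is governed by the mean absolute spread of the covariates still under observation, and only follow-up before the median error enters.

**4. Finite-sample accuracy and consistency.** A slope can escape detection through outliers, sampling error or both. Let $H^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$ and

$$\mathcal N_P(t,s)=\{b:\ d(P,P')\le t\text{ and }H^2(P',Q)\le s\text{ for some law }P'\text{ and some }Q\in\mathcal M_b\}.$$

THEOREM 4. (a) *Let $F$ have a log-concave density and let $K$ be arbitrary. On $\Omega_n$,*

$$\mathcal C_n(\epsilon)\subset\mathcal N_P\big(C\epsilon\log(e/\epsilon),\ CwL^4\big).$$

(b) *Let $b\in\mathcal N_P(\epsilon/8,\,1/(128n))$. Any confidence region with coverage $1-\alpha$ under $\epsilon$-contamination throughout the model contains $b$ with probability at least $3/4-\alpha$, even for clean data from $P$. Any estimator has error at least $\|b-\beta_0\|/2$ with probability at least $3/8$, either under $P$ or under an $\epsilon$-contamination of some $Q\in\mathcal M_b$.*

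The two bounds differ by a logarithm in $\epsilon$ and by a factor of order $(p+\log(1/\alpha))L^4$ in $n$.

For explicit rates, which do not need log-concavity, we use the following conditions. They involve numbers $t_0$, $\sigma>0$, $\pi\in(0,1]$ and a norm.

R1. $F(t_0)-F(t_0-\sigma)\ge\pi$, and for each $\theta\ne0$ there is an $m$ such that $P(g\ge t_0,\ \theta'x\le m)\ge\pi$ and $P(g\ge t_0,\ \theta'x\ge m+\|\theta\|)\ge\pi$.

R2. $F(t_0-\sigma)=0$, and $F(t_0-\sigma+s)\ge\pi s/\sigma$ for $0\le s\le\sigma$.

THEOREM 5 (Consistency). *Let $F$ be continuous and assume R1. On $\Omega_n$, every $b\in\mathcal C_n(\epsilon)$ satisfies*

$$\min\{1,\|b-\beta_0\|/\sigma\}\le C\pi^{-4}(\epsilon+\sqrt w).$$

*If R2 also holds, the right side can be replaced by $C\pi^{-3}(\epsilon+wL)$. Every nondegenerate law satisfies R1, so for clean data from such a law $\hat\beta_n\to\beta_0$ a.s.*

For example, take normal covariates and errors, and any censoring with $P(\delta=1)$ bounded away from zero. The rate is then $\epsilon+\sqrt{p/n}$, which is minimax even without censoring [9]. With exponential errors, the same estimator has rate $\epsilon+(p/n)\log(en/p)$.

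These results concern statistical accuracy up to constants, which we have not optimized. In particular, the asymptotic breakdown point of $\hat\beta$ is shown to be optimal only up to an absolute factor. We do not provide an algorithm that is efficient for large $p$.

**5. Example.** The S-estimator of [20] is defined as follows. For a trial intercept and slope $\beta$, the mass of each censored residual is spread over the larger uncensored residuals in proportion to their Kaplan–Meier weights. Its covariate is kept. This gives a joint distribution $H^*_{n\beta}$ of residual $e$ and covariate $x$. The scale $S_n(\beta,\gamma)$ solves

$$E_{H^*_{n\beta}}\,\rho\big((e-\gamma_0-\gamma_1x)/S_n(\beta,\gamma)\big)=1/2,$$

where we take the bisquare loss $\rho(t)=1-(1-t^2)_+^3$. Let $\hat\gamma_n(\beta)$ minimize $S_n(\beta,\cdot)$. The estimator is a solution of $\hat\gamma_n(\beta)=0$. The problem left open in Section 4 of [20] is whether $\hat\gamma_n(\beta)$ stays away from zero when $\beta$ is not the true value.

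Let $y=u$ be standard normal, so the true coefficients are zero. Let $x$ equal $0,1,2$ with probabilities $0.46,0.27,0.27$. The group $x=0$ is uncensored, and the other two are censored at $\Phi^{-1}(0.15)$. This law is nondegenerate, has fewer than half of its responses censored, and satisfies the hypotheses of Theorem 5 in [20].

THEOREM 6. *In this model, for every sufficiently large slope $b$, $\hat\gamma_n(0,b)\to0$ a.s. Moreover, a.s. for all large $n$ there is an intercept $\mu_n$ such that $\gamma=0$ is a global minimizer of $S_n((\mu_n,b),\cdot)$.*

Thus the defining equation has exact solutions arbitrarily far from the truth. A steep line leaves the censored points far below it. The imputation then moves most of their mass onto the line, where it confirms the fit. By Theorem 5, $\hat\beta_n$ is consistent in this model.

## APPENDIX: PROOFS

**A.1. Uniform bounds for comparisons.** The function $\phi$ is concave, nondecreasing and subadditive. Since $q\log(e/q)\le L\max(q,w)$ on $[0,1]$,

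$$v\le\phi(q)\le\sqrt{vq}+2v.\tag{A.1}$$

Consequently, for $q,q',s\ge0$,

$$|q-q'|\lesssim\phi(q)+s\quad\Longrightarrow\quad\phi(q')+s\asymp\phi(q)+s,\tag{A.2}$$

because $|\phi(q)-\phi(q')|\le\phi(|q-q'|)\le(\phi(q)+s)/2+Cv$.

Let $\mathcal E$ consist of the sets $\{y^*-b'x\in I,\ x\in A\}$ and their intersections with $\{\delta=1\}$, for all $b$, intervals $I$ and halfspaces $A$. These are intersections of at most four halfspaces in $\mathbb R^{p+2}$, so $\mathcal E$ has VC dimension at most $Cp$. Let $P_n$ be the empirical distribution of the clean sample.

LEMMA A.1. *With probability at least $1-\alpha$, $|P_n(E)-P(E)|\le C\phi(P(E))$ for all $E\in\mathcal E$.*

PROOF. We use the following theorem of Li, Long and Srinivasan [13]. For a suitably measurable class of VC dimension $k$ and $\theta,q,\alpha'\in(0,1/2]$, if

$$n\ge C\theta^{-2}q^{-1}\big(k\log(1/q)+\log(1/\alpha')\big),$$

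then with probability at least $1-\alpha'$ all its members satisfy $|P_n(E)-P(E)|\le\theta(P_n(E)+P(E)+q)$.

Apply it with $q=2^{-j}$, $\alpha'=\alpha2^{-j}$ and $\theta^2=C_1jw2^j$, for all $j\ge1$ such that $2^{-j}\ge C_0v$. These $j$ are at most $2L$, so $\theta\le1/2$ if $C_0$ is large. We obtain $|P_n(E)-P(E)|\le2\theta(2P(E)+q)$ for all such $j$. If $C_0v>1/2$, the lemma is trivial. Otherwise choose $q$ within a factor two of $\max(P(E),C_0v)$. □

Let $\Omega_n$ be this event. For an $\epsilon$-contamination, the measure $\nu=|\tilde P-P_n|$ has mass at most $2\epsilon$, and

$$|\tilde P(E)-P(E)|\le\nu(E)+C\phi(P(E)),\qquad E\in\mathcal E.\tag{A.3}$$

In particular, $|\tilde Y-Y|\le Y/4+C(\epsilon+v)$. Put $\eta=c_1(\epsilon+v)$, with $c_1\ge2$ an absolute constant so large that $\max(Y,\tilde Y)\ge\eta$ implies $Y/2\le\tilde Y\le2Y$. For a window $I$, let

$$\nu_I=\nu(\delta=1,r\in I),\qquad\xi=\nu_I+\epsilon N/Y+v,\qquad\tilde\xi=\nu_I+\epsilon\tilde N/\tilde Y+v.$$

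LEMMA A.2. *On $\Omega_n$, for every $b$ and every comparison with $\max(Y,\tilde Y)\ge\eta$,*

$$|\tilde W-W|\lesssim\phi(V)+\xi\asymp\phi(\tilde V)+\tilde\xi.$$

PROOF. We have $|\tilde N-N|\le\nu_I+N/2+Cv$ and $\epsilon\le Y$, so $\xi\asymp\tilde\xi$. By (A.2), it suffices to prove $|\tilde U-U|\lesssim\phi(U)+\xi$.

Let $\Gamma$ be the set of pairs in the definition of $U$, and put $U_1=(P\otimes\tilde P)(\Gamma)/Y$. All sections of $\Gamma$ belong to $\mathcal E$. Fix $O_1$, apply (A.3) to its section and integrate. Jensen's inequality on $\{r_1\in I^+\}$ gives

$$Y|U_1-U|\le2\epsilon N+CY\phi(U).$$

Hence $\phi(U_1)\lesssim\phi(U)+\xi$. Next fix $O_2$. Its section lies in $\{\delta=1,r\in I\}$ and is empty unless $r_2\in I^+$. Integrating with respect to $\tilde P$ gives

$$|\tilde Y\tilde U-YU_1|\le\tilde Y\nu_I+C\tilde Y\phi(YU_1/\tilde Y).$$

Thus $|\tilde Y\tilde U-YU|\lesssim Y(\phi(U)+\xi)$. Finally, since $U\le N\le Y$ and $\phi(q)/q$ is nonincreasing,

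$$U|\tilde Y-Y|/Y\le2\epsilon N/Y+CU\phi(Y)/Y\lesssim\xi+\phi(U).\qquad\square$$

PROOF OF THEOREM 1. Take $b=\beta_0$ and a family with disjoint windows. By (2.1), all $W_j$ vanish. If $a$ is large, Lemma A.2 shows that the windows with $\tilde Y_j\ge\eta$ contribute at most

$$C\sum_j(\nu_{I_j}+\epsilon\tilde N_j/\tilde Y_j)\le2C\epsilon\Big(1+\sum_j\tilde N_j/\tilde Y_j\Big)$$

to the numerator of (2.2). The other windows all lie in $I^+$ for the leftmost of them, so their $\tilde W_j$ sum to less than $\eta$. If $a\ge c_1$, they contribute at most $[\eta-av]_+\le c_1\epsilon$. Taking also $a\ge2C+c_1$ gives $\Delta_n(\hat\beta_n)\le\Delta_n(\beta_0)\le a\epsilon$. □

Lemma A.2, definition (2.2) and $\sum_j\nu_{I_j}\le2\epsilon$ have the following consequence. On $\Omega_n$, if $b\in\mathcal C_n(\epsilon)$, every family with disjoint windows and all $Y(I_j)\ge\eta$ satisfies

$$\sum_jW_j\lesssim\sum_j\phi(V_j)+\epsilon\Big(1+\sum_j\frac{N(I_j)}{Y(I_j)}\Big).\tag{A.4}$$

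This inequality involves only $P$ and $b$. All the upper bounds on the error will be derived from it.

**A.2. Hazards and risk sets.** In Sections A.2–A.4, $F$ has a log-concave density $f$, taken to be positive exactly on an open interval. Write $f_z,S_z,\lambda_z$ for the density, survival function and hazard of $u+z$, with $\lambda_z=\infty$ where $S_z=0$. We use two standard consequences of log-concavity:

- $\lambda_z(t)$ is nondecreasing in $t$ and nonincreasing in $z$.
- On $\{f_m>0\}$, the ratio $\ell_z=f_z/f_m$ is nonincreasing if $z<m$ and nondecreasing if $z>m$.

Fix $m$. On $\{f_m>0\}$ put

$$h_z=|\lambda_z/\lambda_m-1|,\qquad\kappa_z=|\ell_zS_m-S_z|.$$

Then $\kappa_z=S_zh_z$ where $S_z>0$, and $\kappa_z=0$ elsewhere.

LEMMA A.3. *Let $t<t'$ belong to $\{f_m>0\}$.*

(a) *$\kappa_z(t')\le\kappa_z(t)$.*

(b) *If $S_z(t)>0$, the laws of $u+z$ and $u+m$, each conditioned to exceed $t$, are within total variation distance $h_z(t)$.*

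(c) *If $S_m(t')\ge S_m(t)/2$, then $h_z(t)\ge\min(h_z(t'),1)/4$.*

PROOF. Let $\varsigma=\operatorname{sign}(m-z)$. Then $\kappa_z=\varsigma(\ell_zS_m-S_z)$ and $\varsigma\ell_z$ is nonincreasing. Part (a) follows from

$$\kappa_z(t)-\kappa_z(t')=\varsigma\int_t^{t'}(\ell_z(t)-\ell_z(s))f_m(s)\,ds+\varsigma(\ell_z(t)-\ell_z(t'))S_m(t').$$

For (b), consider $f_z$ and $f_mS_z(t)/S_m(t)$ on $(t,\infty)$. Both have mass $S_z(t)$, and both lie on one side of $\ell_z(t)f_m$. Each is therefore at $L_1$ distance $\kappa_z(t)$ from that function. Apply the triangle inequality and divide by $2S_z(t)$.

For (c), we may assume $h_z(t)<1/2$. If $z>m$, the ordering of the hazards gives $S_z(t')\ge S_z(t)/2$. If $z<m$, then

$$S_z(t)-S_z(t')\le\ell_z(t)S_m(t)/2=(1+h_z(t))S_z(t)/2\le3S_z(t)/4.$$

In both cases (a) yields $h_z(t')\le4h_z(t)$. □

Now fix $b$ and let $z=(\beta_0-b)'x$. The risk set at time $t$ is described by

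$$R(t,dz)=P(r>t,z\in dz)=S_z(t)G(t,dz),\qquad G(t,dz)=P(c-b'x>t,z\in dz).$$

The measure $G(t,\cdot)$ is nonincreasing in $t$. Write $R(t)=P(r>t)$. We identify half-lines of $z$ with halfspaces of $x$. For such sets,

$$Y(I)U(I,A,B)=\int_I\int_A\int_B\lambda_z(t)\,R(t,dz')\,R(t,dz)\,dt.\tag{A.5}$$

We will use the usual coupling of two hazards $\lambda_z$ and $\lambda'_z$. Given $(x,c)$, take independent Poisson processes with intensities $\min(\lambda_z,\lambda'_z)$, $(\lambda_z-\lambda'_z)_+$ and $(\lambda'_z-\lambda_z)_+$. One lifetime ends at the first point of the first two processes. The other ends at the first point of the first and third. A *discrepancy* occurs if the earliest point of all precedes censoring and belongs to the second or third process. Then

$$\Pr(\text{discrepancy before }s)\le\int_{-\infty}^s\!\int|\lambda_z(t)-\lambda'_z(t)|\,R(t,dz)\,dt.\tag{A.6}$$

Next we divide time into blocks. Put $s_0=-\infty$, $R_k=R(s_k)$ and

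$$s_{k+1}=\inf\{t:R(t)\le3R_k/4\}.$$

Stop at the first $k_0$ with $R_{k_0}<2\eta$. Since $R_k\le(3/4)^k$,

$$k_0\lesssim\min\{L,\log(e/\epsilon)\}.\tag{A.7}$$

For $k<k_0$, let $I_k=(s_k,s_{k+1})$ and let $m_k$ be a median of $z$ given $r>s_k$. For $t\in I_k$ define

$$\lambda^*(t)=\lambda_{m_k}(t),\qquad D(dt,dz)=|\lambda_z(t)-\lambda^*(t)|\,R(t,dz)\,dt.$$

Call a comparison *one-sided* if $I\subset I_k$ for some $k$, and either $A\subset\{z<m_k\}$ and $B=\{z\ge m_k\}$, or $A\subset\{z>m_k\}$ and $B=\{z\le m_k\}$.

LEMMA A.4. *Let $k<k_0$ and $m=m_k$.*

(a) *$N(I_k)\le R_k/4$, and every nonempty interval $I\subset I_k$ has $\eta\le3R_k/4\le Y(I)\le R_k$.*

(b) *$S_m(s_{k+1})\ge S_m(s_k)/2>0$. Hence $\int_{I_k}\lambda^*\le\log2$.*

(c) *Every one-sided comparison satisfies $D(I\times A)\le4W$.*

PROOF. For $t\in I_k$ we have $P(s_k<r\le t)<R_k/4$, which gives (a). Each of the sets $\{z\le m\}$ and $\{z\ge m\}$ has mass at least $R_k/2$ at risk at $s_k$. Each therefore retains at least half of its initial mass throughout $I_k$. The first retains at most the fraction $S_m(t)/S_m(s_k)$, because its hazards are at least $\lambda_m$. This proves (b).

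In a one-sided comparison, $\lambda_m$ lies between $\lambda_z$ and $\lambda_{z'}$ for $z\in A$ and $z'\in B$, and their difference has constant sign. By (A.5),

$$Y(I)W=\int_I\int_A\int_B|\lambda_z-\lambda_{z'}|\,R(t,dz')R(t,dz)\,dt\ge\frac{R_k}4D(I\times A).\tag{A.8}$$

This gives (c). □

**A.3. Maximum bias.**

PROOF OF THEOREM 2. We begin with (b). Consider the blocks with $s_k<t_*$. All but the last lie to the left of $t_*$, and $N(I_k)/R_k\le\int_{I_k}\bar\lambda$. Hence their ratios $N(I_k)/R_k$ sum to at most $\log2+1/4$. Apply (A.4) to the comparisons $(I_k,\{z<m_k\},\{z\ge m_k\})$, and then to their mirror images. Since $V\le R_k\le(3/4)^k$, Lemma A.4(c) gives

$$\sum_{k:s_k<t_*}D(I_k\times\mathbb R)\lesssim\epsilon+\sum_{k<k_0}\phi((3/4)^k)\lesssim\epsilon+\sqrt w+wL^2\lesssim\epsilon+\sqrt w.$$

The mean absolute deviation about the mean is at most twice that about any other point. Use the point $\lambda^*(t)$ on the blocks, and the point zero after $s_{k_0}$. Then

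$$J_P(b)\le2\sum_{k:s_k<t_*}D(I_k\times\mathbb R)+2R_{k_0}\lesssim\epsilon+\sqrt w.$$

Next we prove the upper bound in (a). Write $J=J_P(b)$. For $t<t_*$, let $m(t)$ be the smallest median of $z$ given $r>t$, and put

$$\lambda^\circ(t)=\lambda_{m(t)}(t),\qquad j(t)=\int|\lambda_z(t)-\lambda^\circ(t)|\,R(t,dz).$$

Since $\lambda^\circ(t)$ is a median of the hazards at risk, $\lambda^\circ\le2\bar\lambda$ and $\int_{-\infty}^{t_*}j\le J$. We construct $Q\in\mathcal M_b$ by keeping $K$ and specifying the error hazard.

Suppose first that $R(t_*)\le3J$. Use the hazard $\lambda^\circ$ before $t_*$ and the hazard one afterwards. By (A.6), $d(P,Q)\le J+R(t_*)\le4J$. If $t_*=\infty$, switch at a finite time and let that time tend to infinity.

Suppose instead that $R(t_*)>3J$. Then $\int_{-\infty}^{t_*}\bar\lambda=\log2$. Since $\bar\lambda\le\lambda^\circ+j/R(t_*)$,

$$\int_{-\infty}^{t_*}\lambda^\circ\ge\log2-1/3>1/3.$$

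Hence some $s<t_*$ satisfies $\lambda^\circ(s)>0$ and $j(s)\le3J\lambda^\circ(s)$. Use the hazard $\lambda^\circ$ before $s$ and $\lambda_{m(s)}$ afterwards. A discrepancy before $s$ has probability at most $J$. If both lifetimes are still under observation at $s$, couple their remainders optimally. By Lemma A.3(b) with $m=m(s)$, this adds at most

$$\int h_z(s)R(s,dz)=j(s)/\lambda^\circ(s)\le3J$$

to the probability of disagreement. Again $d(P,Q)\le4J$.

Finally, we prove the lower bound in (a). Since $J\le2$, we may assume $d(P,\mathcal M_b)<1$. Let $Q\in\mathcal M_b$ and $d(P,Q)<\epsilon\le1$. Couple samples from $P$ and $Q$ optimally, one observation at a time, and take $\alpha=1/4$. For large $n$, with positive probability both samples lie in their events $\Omega_n$ and differ in at most $\epsilon n$ places. By Theorem 1, the region $\mathcal C_n(\epsilon)$ computed from the $Q$-sample contains $b$. That sample is an $\epsilon$-contamination of the $P$-sample, so (b) gives $J\lesssim\epsilon+\sqrt w$. Let $n\to\infty$ and take the infimum over $\epsilon$ and $Q$. □

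PROOF OF THEOREM 3. The upper bound follows from Theorem 2(b), since $w\to0$.

For the lower bound, let $J_P(b)\le\epsilon/12$. By Theorem 2(a), some $Q\in\mathcal M_b$ has $d(P,Q)<\epsilon/2$. Mix its law of $(x,c)$, with weight $\epsilon/4$, with the law under which $x$ is standard normal and $c=\infty$. The result $Q'\in\mathcal M_b$ is nondegenerate, and $d(P,Q')<\epsilon$. With probability tending to one, an optimally coupled $Q'$-sample is an $\epsilon$-contamination of the $P$-sample. On that sample $T_n\to b$ in probability. Hence $B(T,P,\epsilon)\ge\|b-\beta_0\|$. □

**A.4. Finite-sample accuracy.** On the blocks put $h(t,z)=|\lambda_z(t)/\lambda^*(t)-1|$, with $h=\infty$ where $\lambda^*=0$.

LEMMA A.5. *If (A.4) holds, then for $0<\theta\le1$,*

$$D\{h\ge\theta\}\lesssim k_0(\epsilon+Lv/\theta).$$

PROOF. Fix a block $I_k$, and put $m=m_k$ and $\Lambda=\int_{I_k}\lambda_m\le\log2$. Let $j_0\lesssim L$ be the least positive integer with $2^{-j_0}\le w$. If $\Lambda>0$, define $\tau_j$ by $\int_{s_k}^{\tau_j}\lambda_m=2^{-j}\Lambda$, and put

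$$I_{k,j}=(\tau_{j+1},\tau_j),\qquad I_k^0=(s_k,\tau_{j_0}).$$

Note that $\lambda_m>0$ on each $I_{k,j}$. If $\Lambda=0$, use only $I_k^0=I_k$.

The integral of $\lambda_m$ over $I_k^0$ is at most $w$. Therefore $D(I_k^0\times\{z>m\})\le w$. For the other side, the comparison $(I_k^0,\{z<m\},\{z\ge m\})$ has $U(I,B,A)\le w$, and so $V\le W+w$. By Lemma A.4(c), $D(I_k^0\times\{z<m\})\le4W$.

Now fix one side of $m$ and $0\le j<j_0$. Let $A_j$ be the set of $z$ on that side such that $h(t,z)\ge\theta$ for some $t\in I_{k,j}$. It is empty or a half-line, because the hazards are monotone in $z$. On these windows,

$$D(dt,dz)=\kappa_z(t)\,G(t,dz)\,\lambda_m(t)\,dt.$$

Both $\kappa_z$ and $G$ are nonincreasing in $t$. The window $I_{k,j+1}$ precedes $I_{k,j}$ and carries half as much of $\int\lambda_m$. Therefore

$$D(I_{k,j}\times A_j)\le2D(I_{k,j+1}\times A_j)\le8W,$$

where $W$ belongs to the one-sided comparison with window $I_{k,j+1}$ and $A=A_j$.

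By Lemmas A.3(c) and A.4(b), $h\ge\theta/4$ on all of $I_{k,j+1}\times A_j$. Thus $|\lambda_z-\lambda_{z'}|\ge(\theta/5)\max(\lambda_z,\lambda_{z'})$ in (A.8), and $V\le5W/\theta$.

We have bounded $D\{h\ge\theta\}$ by $k_0w+8\sum W$. The sum runs over three families with disjoint windows: the initial windows, and the dyadic windows for each side. Each family has at most $Ck_0L$ members, and $\sum N/Y\le k_0/3$ by Lemma A.4(a). Every member satisfies $V\le5W/\theta+w$, so (A.1) gives $\phi(V)\le\sqrt{5vW/\theta}+3v$. Inserting this in (A.4) gives, for each family,

$$\sum W\le\tfrac12\sum W+Ck_0Lv/\theta+Ck_0\epsilon.\qquad\square$$

PROOF OF THEOREM 4. (a) If $k_0=0$, then $\epsilon\gtrsim1$ or $v\gtrsim1$, and the claim is trivial. Otherwise put $\tau=\min(1,Lv/\epsilon)$. The total mass of $D$ is at most $1+\sum_kR_k\log2\le4$. By Lemma A.5 and (A.7),

$$\int_{h<\tau}h\,dD\le\int_0^\tau D\{h\ge\theta\}\,d\theta\lesssim w+k_0\big(\epsilon\tau+Lv\log(1/w)\big)\lesssim wL^4.\tag{A.9}$$

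For $t<s_{k_0}$, set $\lambda'_z(t)=\lambda^*(t)$ where $h\ge\tau$, and $\lambda'_z(t)=\lambda_z(t)$ elsewhere. Given $(x,c)$, draw $\zeta$ with hazard $(\lambda_z-\lambda'_z)_+$, and replace the residual censoring time by

$$\min(c-b'x,\ s_{k_0},\ \zeta).$$

With this censoring, let $P''$ be the law in which the residual lifetime has hazard $\lambda'_z$, and $Q$ the law in which it has hazard $\lambda^*$. In both, the lifetime is independent of censoring given $x$. Extend $\lambda^*$ by one after $s_{k_0}$. Then $Q\in\mathcal M_b$, since the model allows any dependence of the censoring on $x$.

The variable $\zeta$ turns the deaths that were removed into censored observations. The total exit hazard under $P''$ is thus at least $\lambda_z$, and the risk measure of $P''$ is at most $R(t,dz)$. We use the counting process formula for the Kullback–Leibler divergence, conditionally on $x$ and the censoring time, and the inequality $s\log s-s+1\le(s-1)^2$. This gives

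$$H^2(P'',Q)\le\mathrm{KL}(P'',Q)\le\iint_{h<\tau}\frac{(\lambda_z-\lambda^*)^2}{\lambda^*}R(t,dz)\,dt=\int_{h<\tau}h\,dD.$$

By (A.9), this is at most $CwL^4$.

In the coupling (A.6), take $\zeta$ to be the first point of the second process. The observations under $P$ and $P''$ then agree unless there is a discrepancy or $r>s_{k_0}$. Hence

$$d(P,P'')\le D\{h\ge\tau\}+2\eta\lesssim k_0\max(\epsilon,Lv).$$

If $\epsilon\ge Lv$, take $P'=P''$ and use (A.7). Otherwise take $P'=P$, and use $H^2(P,Q)\le2d(P,P'')+2H^2(P'',Q)\lesssim wL^4$.

(b) Couple samples from $P$ and $P'$ optimally, one observation at a time. By Markov's inequality, they differ in more than $\epsilon n$ places with probability at most $1/8$. Also,

$$d(P'^{\otimes n},Q^{\otimes n})\le\sqrt{2nH^2(P',Q)}\le1/8.$$

So there is a coupling in which, with probability at least $3/4$, the $P$-sample is an $\epsilon$-contamination of the $Q$-sample. Contaminate the $Q$-sample by making this substitution whenever it is allowed. Coverage under $Q$ gives the first claim. The triangle inequality, on the event that the two observed samples coincide, gives the second. □

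**A.5. Consistency.**

PROOF OF THEOREM 5. The bounds are trivial if $\eta>1$. Let $\theta=\beta_0-b\ne0$ and $z=\theta'x$. Take $m$ from R1, $A=\{z\le m\}$, $B=\{z\ge m+\|\theta\|\}$ and $I=\mathbb R$.

Condition on $(x_1,c_1)$ and $(x_2,c_2)$, with $x_1\in A$ and $x_2\in B$. Put $s=z_2-z_1\ge\|\theta\|$ and $t=\min(g_1,g_2+s)$. The event $\{\delta_1=1,r_1<r_2\}$ has probability $\Pr(u_1\le t,\ u_1<u_2+s)$. The reverse event $\{\delta_2=1,r_2<r_1\}$ has probability

$$\Pr(u_2+s\le t,\ u_2+s<u_1)\le\Pr(u_1\le t,\ u_1+s<u_2).$$

The difference is therefore at least $\Pr(u_1\le t,\ |u_1-u_2|<s)\ge0$.

If $g_1,g_2\ge t_0$, then $t\ge t_0$. Divide $(t_0-\sigma,t_0]$ into $\lceil\sigma/\|\theta\|\rceil$ equal intervals. By the Cauchy–Schwarz inequality, $u_1$ and $u_2$ fall in the same one with probability at least $\pi^2/\lceil\sigma/\|\theta\|\rceil$. Hence $W\ge\frac12\pi^4\min(1,\|\theta\|/\sigma)$. On the other hand, (A.4) gives $W\lesssim\epsilon+\sqrt w$.

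Under R2, use instead $I=(-\infty,\ t_0-\sigma+m+\|\theta\|)$. No uncensored residual from $B$ falls in $I$, so $W=V\ge\pi^3\min(1,\|\theta\|/\sigma)$. Now (A.1) and (A.4) give $W\lesssim\sqrt{vW}+v+\epsilon$, and so $W\lesssim\epsilon+v$.

Finally, let $P$ be nondegenerate. We have $P(\delta=1\mid x,c)=F(g)$, and $\{F(g)>0\}$ is the increasing union of the events $\{g\ge t\}$ with $F(t)>0$. So for some such $t=t_0$, the law of $x$ on $\{g\ge t_0\}$ has $p+1$ affinely independent support points. Small balls around these points give R1, with a small multiple of the Euclidean norm and a large $\sigma$. Almost sure convergence follows from the Borel–Cantelli lemma. □

**A.6. Inconsistent solutions for the S-estimator.**

PROOF OF THEOREM 6. Take $\beta=(0,b)$ with $b>0$, and put $t_b=\Phi^{-1}(0.15)-b$. All residuals with $x\ge1$ are at most $t_b$. The $n^+$ residuals above $t_b$ are thus uncensored, and they receive equal Kaplan–Meier weights. Let $F_n^+$ be their empirical distribution. Given $x=j$, the restriction of $H^*_{n\beta}$ to $(t_b,\infty)$ is $\theta_jF_n^+$ for some random number $\theta_j\le1$.

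The Kaplan–Meier survival probability at $t_b$ is at least $n^+/\sum_i\delta_i$, since removing censored points from the risk sets can only decrease it. Each censored residual sends at least this fraction of its mass beyond $t_b$. Hence, a.s.,

$$\liminf_n\min_j\theta_j\ge0.85\cdot\frac{0.46\,(1-\Phi(t_b))}{0.541},$$

which exceeds $0.7$ for large $b$. In what follows $b$ is large and fixed, and $n$ is large. Let $\bar\theta\in[0.7,1]$ be the average of the $\theta_j$, weighted by the group sizes.

Put $\chi=1-\rho$ and

$$A_n(\mu,s)=\int\chi((t-\mu)/s)\,dF_n^+(t),\qquad M_n(s)=\max_\mu A_n(\mu,s).$$

The function $M_n$ is continuous and nondecreasing. By the Glivenko–Cantelli theorem, $A_n$ converges uniformly to the same integral under the normal law truncated at $t_b$. So there are constants $0<s_-<s_+$, not depending on $b$, with $M_n(s_-)<1/2$ and $M_n(s_+)>5/7$. The smallest solution $s_n$ of $\bar\theta M_n(s)=1/2$ therefore lies in $[s_-,s_+]$, and $M_n(s_n)\ge1/2$. We may also assume $t_b+2s_+<0$ and $F_n^+(t_b+2s_+)<0.04$.

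Let $s\le s_n$, and consider the mean of $\chi((e-\mu)/s)$ under $H^*_{n\beta}$ given $x=j$. If $\mu-s\ge t_b$, it equals $\theta_jA_n(\mu,s)$. Otherwise $A_n(\mu,s)<0.04$, and the mean is less than

$$0.3+0.04<0.35\le\theta_jM_n(s_n).$$

Thus the mean is at most $\theta_jM_n(s_n)$, with equality exactly when $s=s_n$ and $\mu$ maximizes $A_n(\cdot,s_n)$. Averaging over $j$ shows that $\min_\gamma S_n(\beta,\gamma)=s_n$. The minimizers are those $\gamma$ for which $\gamma_0+j\gamma_1$ maximizes $A_n(\cdot,s_n)$ for $j=0,1,2$.

For $s\in[s_-,s_+]$, the limit of $A_n(\cdot,s)$ has its unique maximum at zero. This holds for the untruncated normal law, and truncation removes no mass from $[-s,s]$. All maximizers therefore tend to zero, and $\hat\gamma_n(0,b)\to0$.

Finally, let $\mu_n$ maximize $A_n(\cdot,s_n)$. Then $(\mu_n,0)$ minimizes $S_n((0,b),\cdot)$. Changing the trial intercept to $\mu_n$ only translates the residuals, so $0$ minimizes $S_n((\mu_n,b),\cdot)$. □
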